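\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\TV}{\mathrm{TV}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Correlation Decay from the Absence of Zeros:\\ Any Number of Colors and Arbitrary Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Barvinok's interpolation method approximates a partition function when a one-parameter deformation of it has no zeros in a domain $\Omega\subset\C$ containing $0$ and $1$. Gamarnik showed that the success of this method forces correlations to decay at distances $\omega(\log n)$, and conjectured that it forces Strong Spatial Mixing (SSM). We prove that the absence of zeros under pinnings implies exponential SSM for spin systems with any finite number of colors, on arbitrary graphs, with hard constraints allowed. The constants depend only on $\Omega$ and the number of colors. The exponent is given by the Green's function of $\Omega$ and is optimal. For interpolations of the edge weights the same bound holds for the sum of the influences of all distant nodes. We deduce Gamarnik's conjecture for families closed under disjoint unions whose non-zero normalized node weights are bounded below, and show that neither condition can be dropped.

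The proof rests on a version of Schottky's theorem for sums of many zero-free functions. It takes the place of Montel's theorem in the known arguments for two colors.
\end{abstract}

\section{Introduction}\label{section:intro}

Two methods account for many of the known deterministic algorithms for approximating partition functions. The correlation decay method~\cite{BG08,Wei06} uses the fact that the color of a node is nearly independent of the colors of distant nodes. The interpolation method~\cite{Bar16,PR17} joins the partition function $Z(1)$ to a trivial one $Z(0)$, and requires that $Z(z)$ have no zeros in a complex domain containing both points. On lattices, the analytic and probabilistic notions of the absence of a phase transition were related by Dobrushin and Shlosman~\cite{DS87}. Their arguments rely on the slow growth of balls. This paper concerns what the absence of zeros implies on general graphs.

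Gamarnik~\cite{Gam23} studied this question for two interpolation schemes. Type I scales the fugacity of the independent set model, and Type II deforms the edge weights of a general model with $K$ colors. He proved that if $O(\log n)$ Taylor terms approximate the log-partition function of an $n$-node graph, whichever colors are prescribed on a set of nodes, then correlations vanish asymptotically at distances $\omega(\log n)$. This says nothing about graphs of logarithmic diameter. He conjectured that the conclusion can be strengthened to SSM, with a bound that is uniform in the graph and in the set of nodes observed.

The closest later work is that of Regts~\cite{Reg23}. He derived exponential SSM from the absence of zeros for the independent set model on families of bounded degree graphs closed under induced subgraphs. He also treated graph homomorphisms with an interaction matrix close to the all-ones matrix, using absence of zeros in many variables. Shao and Ye~\cite{SY24} extended the implication to general two-spin systems on families closed under taking self-avoiding walk trees. Shao and Shi~\cite{SS25} proved results of this kind for edge-deletion ratios and the random cluster model, with extensions to several other specific models. Chen, Liu and Vigoda~\cite{CLV21b} obtained spectral independence from the absence of zeros in many variables. In the opposite direction, zero-freeness has been derived from a strengthening of SSM for the independent set model~\cite{PRR26}, and from coupling independence for the Potts model~\cite{SS26}. To our knowledge, no implication from the one-variable hypothesis to SSM was known for general models with three or more colors, even on bounded degree graphs.

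We prove this implication for every $K$ and every graph. Suppose the interpolated partition functions with prescribed colors have no zeros in a domain $\Omega$ containing $0$ and $1$, except possibly at these two points. Theorem~\ref{theorem:main} states that the influence on a node of colors prescribed at distance at least $R$ is at most
\begin{align*}
C(\Omega,K,\theta)\,\theta^R\qquad\text{for every }\theta>e^{-g_\Omega(1)},
\end{align*}
where $g_\Omega$ is the Green's function of $\Omega$ with pole at $0$. There is no assumption on the degrees or on the size of the weights, and the graph need not belong to any family. The exponent cannot be improved. For Type II the same bound holds for the \emph{sum} of the influences of any number of disjoint distant sets. With a lower bound on the non-zero node weights we obtain SSM uniformly over all observed sets (Corollary~\ref{coro:sets}) and spectral independence (Corollary~\ref{coro:influence}).

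Corollary~\ref{coro:taylor} returns to the Taylor approximation hypothesis of~\cite{Gam23}. It proves the conjecture for families that are closed under disjoint unions and satisfy this lower bound. Examples~\ref{example:sets} and~\ref{example:sequence} show that the conjecture fails if either condition is omitted. Throughout, a prescribed color stays fixed along the interpolation, as in~\cite{LSS19,Reg23,SS26}. For Type II this differs from the encoding in~\cite{Gam23}, and we explain the reason in Section~\ref{subsection:interpolation}.

The outline of the proof is due to Regts. A marginal probability extends to a holomorphic function of $z$ whose first Taylor coefficients do not depend on distant nodes. If these functions are uniformly bounded, exponential decay follows. For two colors, a marginal omits the values $0$, $1$ and $\infty$, and Montel's theorem supplies the bound. For three or more colors this step fails. The complement of a marginal is a sum of several other marginals, and nothing prevents that sum from vanishing. What we know is that $K$ zero-free functions add up to $1$ and are positive at a common point. We show that this is enough to bound them (Lemma~\ref{lemma:schottky}). A qualitative form of this fact can be deduced from Cartan's theorem on holomorphic curves omitting hyperplanes~\cite{Car28}; see also~\cite{Ere96}. We give a direct quantitative proof, based on Borel's method of removing exponentials by differentiation~\cite{Bor97}. To sum the influences, we view the $k$-th Taylor coefficient as a bounded polynomial of degree $k$ in the boundary condition. We then use the symmetrization argument by which Nisan and Szegedy~\cite{NS94} bounded block sensitivity.

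Section~\ref{section:model} defines the model and the interpolation schemes. Section~\ref{section:main} states the results, discusses their assumptions and derives the corollaries. Section~\ref{section:prelim} contains the analytic tools, and Section~\ref{section:proof} proves the main theorem.

We use the following notation. We write $[K]=\{1,\ldots,K\}$, and $d(u,v)$ for the graph distance. The set $B(S,R)$ consists of the nodes at distance at most $R$ from $S$, including $S$ itself. The total variation distance is $\|\cdot\|_{\TV}$. A domain is a connected open subset of $\C$, and $\D$ is the open unit disc.

\section{Graph homomorphisms, pinnings and interpolation}\label{section:model}

Following~\cite{Gam23}, a \emph{decorated graph} $G$ with $K\ge 2$ colors is a finite simple graph $(V,E)$ with a non-zero vector $a^u\in\R_+^K$ at each node and a symmetric matrix $A^{e}\in\R_+^{K\times K}$ at each edge. A coloring $\phi:V\to[K]$ has weight
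\begin{align*}
w(\phi)=\prod_{u\in V}a^u_{\phi(u)}\prod_{(u,v)\in E}A^{(u,v)}_{\phi(u),\phi(v)}.
\end{align*}
A \emph{pinning} is a map $\tau:V\to[K]\cup\{*\}$. A node $u$ is \emph{free} if $\tau(u)=*$ and \emph{pinned} otherwise. Let $Z_\tau$ be the sum of $w(\phi)$ over the colorings that agree with $\tau$ on the pinned nodes. We call $\tau$ \emph{feasible} if $Z_\tau>0$. In that case $\mu^\tau$ denotes the Gibbs measure $w(\phi)/Z_\tau$ on these colorings, and $\mu^\tau_S$ and $\mu^\tau_v$ are its marginals on a set $S$ and a node $v$. For a free node $v$, the pinning $\tau^{v,i}$ is obtained from $\tau$ by giving $v$ the color $i$. Let
\begin{align*}
D(\tau,\tau')=\{u\in V:\tau(u)\ne\tau'(u)\}.
\end{align*}
This set includes the nodes that are free in one pinning and pinned in the other.

Some of our statements need a lower bound on the node weights. Given $b>0$, we say that $G$ is \emph{$b$-balanced} if every non-zero $a^u_i$ satisfies $a^u_i\ge b\sum_j a^u_j$. This places no restriction on the degrees or the edge weights.

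\subsection{Examples}

\subsubsection*{Independent sets}
Here $K=2$ and $a^u=(1,\lambda_u)$ with $\lambda_u>0$. All entries of $A^e$ equal $1$, except $A^e_{2,2}=0$. Nodes of color $2$ are called occupied. With a fixed common fugacity $\lambda$, the model is $b$-balanced for $b=\min(1,\lambda)/(1+\lambda)$.

\subsubsection*{List-colorings and the Potts model}
Let $a^u$ be the indicator vector of the list of $u$. Let $A^e$ have off-diagonal entries $1$ and diagonal entries $\beta\ge0$. The case $\beta=0$ gives proper list-colorings. These models are $(1/K)$-balanced.

\subsubsection*{Ising model}
The colors are $\pm1$, and $A^e_{s,s'}=1+\psi ss'$ with $-1<\psi<1$. Unless stated otherwise, $a^u=(1,1)$. On a path,
\begin{align}\label{eq:path}
Z_\tau=2^{\#\{\text{free nodes}\}}\prod\left(1+\tau(u)\tau(u')\psi^{d(u,u')}\right),
\end{align}
where the product is over pairs of consecutive pinned nodes $u,u'$. If a single node is pinned to $\pm1$, then a node at distance $R$ from it has color $+1$ with probability $(1\pm\psi^R)/2$.

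\subsection{Interpolation schemes}\label{subsection:interpolation}

Fix a domain $\Omega$ containing $0$ and $1$. It need not be simply connected or contain the segment $[0,1]$.

The \emph{Type I} interpolation applies to the independent set model and replaces each $\lambda_u$ by $\lambda_uz$.

A \emph{Type II} interpolation applies to any decorated graph. It keeps the node weights and replaces each $A^e$ by a symmetric matrix $A^e(z)$, holomorphic on $\Omega$, such that
\begin{align*}
A^e(0)=J,\qquad A^e(1)=A^e,\qquad A^e(t)\in\R_+^{K\times K}\ \text{ for } t\in\Omega\cap[0,1].
\end{align*}
Here $J$ is the all-ones matrix. The scheme of~\cite{Gam23} is the \emph{linear} one, $A^e(z)=J+z(A^e-J)$. Our definition also covers interpolation in the inverse temperature.

In both cases $Z_\tau(z)$ denotes the sum defining $Z_\tau$, computed with the interpolated weights. We call $\tau$ \emph{admissible} if $Z_\tau(z)$ is not identically zero. For Type I this means that no two adjacent nodes are pinned as occupied. For Type II, evaluation at $z=0$ shows that it means $a^u_{\tau(u)}>0$ for every pinned $u$. Feasible pinnings are admissible.

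\begin{defi}\label{def:zf}
The interpolation of $G$ is \emph{zero-free on $\Omega$} if $Z_\tau(z)\ne0$ for every admissible $\tau$ and every $z\in\Omega\setminus\{0,1\}$.
\end{defi}

The two exceptional points accommodate trivial zeros. A node pinned as occupied contributes a factor $z$ in Type I. A violated hard constraint between pinned nodes contributes a factor $1-z$ in the linear scheme. For example, consider proper colorings on a class of graphs closed under edge deletion. It suffices to check Definition~\ref{def:zf} for proper partial colorings, since deleting the violated edges only removes a power of $1-z$. The zero-free regions for colorings in~\cite{SS26} are of this form, with the variable $1-z$ in place of $z$.

In~\cite{Gam23} a pinning is written into the edge matrices before the linear interpolation is applied, so a pinned node can change color when $z\ne1$. This creates zeros unrelated to correlations. Take $A^e=J$, unit node weights, and a single pinned node of degree $d$. That encoding produces the factor $1+(K-1)(1-z)^d$, which vanishes inside $\D$ when $d\ge4$. The Taylor series of the logarithm then diverges at $z=1$, although the colors are independent. For this reason all our statements use $Z_\tau(z)$ as defined above.

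The rate of decay is governed by the following quantity. For a bounded domain $\Omega_0\ni0$ with smooth boundary, let $g_{\Omega_0}$ be its Green's function with pole at $0$. Thus $g_{\Omega_0}$ is positive and harmonic on $\Omega_0\setminus\{0\}$, tends to $0$ at the boundary, and $g_{\Omega_0}(z)+\log|z|$ is bounded near $0$. Define
\begin{align}\label{eq:theta}
\theta(\Omega)=\inf_{\Omega_0}e^{-g_{\Omega_0}(1)}\in[0,1),
\end{align}
where the infimum is over such domains with $0,1\in\Omega_0$ and $\overline{\Omega_0}\subset\Omega$. If $\Omega$ has a Green's function, then $\theta(\Omega)=e^{-g_\Omega(1)}$; see~\cite[Section~4.4]{Ran95}. If $\psi:\Omega\to\D$ is a conformal bijection with $\psi(0)=0$, then $\theta(\Omega)=|\psi(1)|$. In particular, the disc $|z|<r$ gives $1/r$. Removing finitely many points other than $0$ and $1$ does not change $\theta(\Omega)$, so any fixed finite set of further zeros can be tolerated.

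\subsection{Interpolated marginals}

For an admissible pinning $\tau$, a free node $v$ and a color $i$, define the meromorphic function
\begin{align*}
F_{\tau,v,i}(z)=\frac{Z_{\tau^{v,i}}(z)}{Z_\tau(z)}.
\end{align*}
If $\tau$ is feasible, then $F_{\tau,v,i}(1)=\mu^\tau_v(i)$. These functions play the role that the pseudo-marginals have in~\cite{Gam23}. They involve no truncation, and they satisfy the exact identity
\begin{align}\label{eq:sum-one}
\sum_{i\in[K]}F_{\tau,v,i}(z)=1.
\end{align}

\section{Strong Spatial Mixing. Main results}\label{section:main}

\begin{theorem}\label{theorem:main}
Let $\Omega$ be a domain containing $0$ and $1$, let $K\ge2$, and let $\theta(\Omega)<\theta<1$. There is a constant $C=C(\Omega,K,\theta)$ with the following properties. Let $G$ be a decorated graph with $K$ colors which has a Type I or Type II interpolation that is zero-free on $\Omega$. Let $v\in V$ and $R\ge1$.
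\begin{enumerate}
\item[(a)] If $\tau$ and $\tau'$ are feasible and agree on $B(v,R-1)$, then
\begin{align*}
\|\mu^\tau_v-\mu^{\tau'}_v\|_{\TV}\le C\theta^R.
\end{align*}
\item[(b)] Suppose the interpolation is of Type II. If $\tau_0,\tau_1,\ldots,\tau_N$ are feasible and agree on $B(v,R-1)$, and the sets $D(\tau_0,\tau_j)$, $1\le j\le N$, are pairwise disjoint, then
\begin{align*}
\sum_{j=1}^N\|\mu^{\tau_j}_v-\mu^{\tau_0}_v\|_{\TV}\le C\theta^R.
\end{align*}
\item[(c)] If $G$ is $b$-balanced and $\tau$ is feasible, then every non-zero $\mu^\tau_v(i)$ is at least $p$, where $p=p(\Omega,K,b)>0$.
\end{enumerate}
\end{theorem}

The notion of SSM in~\cite{Gam23} concerns arbitrary sets of nodes. For $S\subset V$ and $R\ge1$, let
\begin{align*}
\rho_R(G,S)=\max_{\sigma,\tau,\tau'}\left|\mu^\tau_S(\sigma)-\mu^{\tau'}_S(\sigma)\right|,
\end{align*}
where $\sigma\in[K]^S$ and $\tau,\tau'$ range over feasible pinnings that agree on $B(S,R-1)$. This dominates the corresponding quantity in~\cite{Gam23}, for $G$ and for all its pinned versions. The conjecture made there asks that $\rho_R(G,S)\to0$ as $R\to\infty$, uniformly in $G$ and $S$.

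\begin{coro}\label{coro:sets}
Under the assumptions of Theorem~\ref{theorem:main}, feasible pinnings $\tau,\tau'$ that agree on $B(S,R-1)$ satisfy $\|\mu^\tau_S-\mu^{\tau'}_S\|_{\TV}\le C|S|\theta^R$. If $G$ is also $b$-balanced, then
\begin{align*}
\rho_R(G,S)\le (C/p)\,\theta^R\qquad\text{for all }S\subset V\text{ and }R\ge1.
\end{align*}
\end{coro}

\begin{coro}\label{coro:influence}
Suppose $G$ is $b$-balanced and has a Type II interpolation that is zero-free on $\Omega$. If $v$ is free in $\tau$ and $\tau^{v,i}$ is feasible, then for every $R\ge1$,
\begin{align}\label{eq:influence}
\sum_{u:\,d(u,v)\ge R}\ \sum_{j\in[K]}\left|\mu^{\tau^{v,i}}_u(j)-\mu^\tau_u(j)\right|\le (C/p)\,\theta^R.
\end{align}
\end{coro}

For $R=1$, the left side of (\ref{eq:influence}) is an absolute row sum of the influence matrix of $\mu^\tau$. The Gibbs measure is therefore $(C/p)$-spectrally independent, whatever the degrees are. By Theorem~\ref{theorem:main}(c) it is also $p$-marginally bounded. Suppose in addition that the degrees are bounded, that all nodes and all edges carry the same weights, and that the support of every $\mu^\tau$ is connected under single-node changes. The main theorem of~\cite{CLV21a} states that these properties together give mixing time $O(n\log n)$ for the Glauber dynamics.

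We next consider the hypothesis of~\cite{Gam23}, for the Type I or the linear Type II scheme. For admissible $\tau$, the polynomial $Z_\tau(z)$ is positive on $(0,1)$. Let $\hat Z_\tau(z)$ be obtained from it by removing all factors $z$ and $1-z$. Let $T_m(G,\tau)$ be the value at $z=1$ of the degree $m$ Taylor polynomial of $\log\hat Z_\tau(z)$ at $0$. We say that a family $\mathcal F$ is \emph{$c$-approximable} if
\begin{align}\label{eq:taylor}
\left|T_m(G,\tau)-\log\hat Z_\tau(1)\right|\le1
\end{align}
for all $G\in\mathcal F$ with a sufficiently large number $n$ of nodes, all admissible $\tau$, and all $m\ge c\log n$. Only one fixed accuracy is required here, while~\cite{Gam23} requires every accuracy.

\begin{coro}\label{coro:taylor}
Let $\mathcal F$ be a $c$-approximable family of decorated graphs with $K$ colors that is closed under disjoint unions. Then the interpolation of every $G\in\mathcal F$ is zero-free on the disc $|z|<e^{1/c}$. Hence for $e^{-1/c}<\theta<1$ we have $\rho_R(G,S)\le C|S|\theta^R$. If all members of $\mathcal F$ are $b$-balanced, then
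\begin{align*}
\sup_{G\in\mathcal F,\ S\subset V(G)}\rho_R(G,S)\le (C/p)\,\theta^R.
\end{align*}
\end{coro}

We now examine the assumptions and the sharpness of these results. Most of the examples use the Ising model with $A^e_{s,s'}(z)=1+\psi(z)ss'$, where $\psi(0)=0$. By (\ref{eq:path}), a path is zero-free on $\Omega$ whenever $|\psi|<1$ there.

\begin{example}[The exponent is optimal]
Let $\Omega\ne\C$ be simply connected and symmetric about the real axis. Let $\psi:\Omega\to\D$ be the conformal bijection with $\psi(0)=0$ and $\psi'(0)>0$, which is real on $\Omega\cap\R$. On a path, the influence at distance $R$ is exactly $|\psi(1)|^R=\theta(\Omega)^R$. So Theorem~\ref{theorem:main}(a) fails for every $\theta<\theta(\Omega)$. For the disc $|z|<r$ we have $\psi(z)=z/r$, and the interpolation is linear.
\end{example}

\begin{example}[The constant depends on $K$]
Regard $\ell$ independent copies of the previous model as one model with $K=2^\ell$ colors on the same path. Its partition functions are products, so it is zero-free on $\Omega$. Pin one node to $(+1,\ldots,+1)$ or to $(-1,\ldots,-1)$. For fixed $R$, the total variation distance between the two marginals at distance $R$ tends to $1$ as $\ell\to\infty$.
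\end{example}

\begin{example}[Pinnings and the point $0$ are needed]
Let the \emph{spider} $H_{d,R}$ consist of $d$ paths of length $R$ that share one endpoint, the root. Take $\psi(z)=z/4$. The partition function without pinnings is constant in $z$. Yet if all leaves are pinned to $\pm1$, the odds that the root has color $+1$ are $\gamma^{\pm d}$, where $\gamma=(1+4^{-R})/(1-4^{-R})>1$. So there is no decay uniform in $d$.

Next take any decorated graph with positive weights and replace every $A^e$ by $MA^e$. The Gibbs measure does not change. In the linear scheme, $Z_\tau(z)/(Mz)^{|E|}$ tends to the original $Z_\tau>0$ as $M\to\infty$, uniformly on $|z-1|\le1/2$. So the absence of zeros on this disc alone implies nothing.
\end{example}

\begin{example}[Uniformity in $S$ needs balanced weights]\label{example:sets}
In $H_{d,R}$ with $\psi(z)=z/4$, give the root weight $1$ for the color $+1$ and weight $4^{-d}$ for the color $-1$. The interpolation is zero-free on $|z|<2$. If the root is pinned, this follows from (\ref{eq:path}). If it is free, then $Z_\tau(z)$ is a non-vanishing factor times
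\begin{align*}
1+4^{-d}\prod_j\frac{1-s_j\psi(z)^{\ell_j}}{1+s_j\psi(z)^{\ell_j}}.
\end{align*}
The product is over the legs that contain a pinned node, and $s_j$ and $\ell_j$ are the color and depth of the first such node. Each factor has modulus below $3$, so the expression is not zero.

Let $\mathcal F$ consist of all disjoint unions of such spiders. For a member with $n$ nodes, $Z_\tau(z)$ has at most $n$ zeros, all of modulus at least $2$. The error in (\ref{eq:taylor}) is thus at most $n2^{-m}$, and $\mathcal F$ is approximable to every accuracy. Now take $4^d$ copies of $H_{d,R}$, let $S$ be the set of roots, and pin all leaves to $\pm1$. The probability that all roots have color $+1$ is $(1+4^{-d}\gamma^{\mp d})^{-4^d}$. As $d\to\infty$ this tends to $1$ for one sign and to $0$ for the other. Hence $\sup_{G,S}\rho_R(G,S)=1$ for every $R$.
\end{example}

\begin{example}[Closure under unions is needed]\label{example:sequence}
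For large $n$ let $L=\lfloor\log n/(3\log\log n)\rfloor$. Let $G_n$ be a path of length $L$ together with $n-L-1$ isolated nodes, with $\psi(z)=(1-1/L)z$. By (\ref{eq:path}), $Z_\tau(z)$ has at most $L$ zeros, all of modulus $(1-1/L)^{-1}$. For $m\ge\log n$, the error in (\ref{eq:taylor}) is at most $L^2e^{-m/L}$, which tends to $0$. But the influence of one end of the path on the other is $(1-1/L)^L\to1/e$. So for a single sequence of graphs, even a balanced one of degree two, the distance $\omega(\log n)$ of~\cite{Gam23} is optimal up to a factor of order $\log\log n$.
\end{example}

Some questions remain. We do not know whether the endpoint $\theta=\theta(\Omega)$ is allowed, and our constant grows very quickly with $K$. For general hard constraints, we also do not know whether it suffices to impose Definition~\ref{def:zf} on feasible pinnings only.

We finish the section by deriving the corollaries from Theorem~\ref{theorem:main}.

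\begin{proof}[Proof of Corollary~\ref{coro:sets}]
Put $\eta=C\theta^R$, and reveal the colors of the nodes of $S$ one at a time under $\mu^\tau$ and $\mu^{\tau'}$. As long as the revealed colors coincide, the two extended pinnings are feasible and agree on $B(S,R-1)$. By Theorem~\ref{theorem:main}(a), the next colors can be coupled to differ with probability at most $\eta$. This proves the first claim.

For the second claim we may assume $\eta<p$. Fix $\sigma$, and expand $\mu^\tau_S(\sigma)$ and $\mu^{\tau'}_S(\sigma)$ as products of successive conditional probabilities. At each step the two conditional marginals are within distance $\eta<p$, and their non-zero entries are at least $p$. They therefore have the same support. So the two corresponding factors are both $0$, or both $1$, or both in $[p,1-p]$. If the first case ever occurs, both probabilities vanish. Otherwise let $\ell$ be the number of steps of the third kind. If $\ell=0$ the probabilities are equal. If $\ell\ge1$, replacing one factor at a time gives
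\begin{align*}
\left|\mu^\tau_S(\sigma)-\mu^{\tau'}_S(\sigma)\right|\le\ell\eta(1-p)^{\ell-1}\le\eta\sum_{s\ge0}(1-p)^s=\eta/p.
\end{align*}
\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro:influence}]
Only free nodes $u$ and colors $j$ with $\mu^\tau_u(j)>0$ contribute. For these, Bayes' rule gives
\begin{align*}
\mu^{\tau^{v,i}}_u(j)-\mu^\tau_u(j)=\frac{\mu^\tau_u(j)}{\mu^\tau_v(i)}\left(\mu^{\tau^{u,j}}_v(i)-\mu^\tau_v(i)\right).
\end{align*}
By Theorem~\ref{theorem:main}(c), the inner sum in (\ref{eq:influence}) is at most $p^{-1}\|\mu^{\tau^{u,j(u)}}_v-\mu^\tau_v\|_{\TV}$, where $j(u)$ is a maximizing feasible color. Apply Theorem~\ref{theorem:main}(b) to $\tau$ and the pinnings $\tau^{u,j(u)}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro:taylor}]
Fix $G\in\mathcal F$ and an admissible $\tau$, and write $\log\hat Z_\tau(z)=\sum_k\alpha_kz^k$ near $0$. For large $k$, take $N=\lfloor e^{(k-1)/c}/|V|\rfloor$ disjoint copies of $G$, each pinned by $\tau$. The corresponding series has coefficients $N\alpha_k$. Condition (\ref{eq:taylor}) applies with $m=k-1$ and with $m=k$, so $N|\alpha_k|\le2$. Hence $\limsup_k|\alpha_k|^{1/k}\le e^{-1/c}$. On the disc $|z|<e^{1/c}$ the polynomial $\hat Z_\tau$ is therefore the exponential of a convergent series, and has no zeros. For this disc $\theta(\Omega)=e^{-1/c}$, and Corollary~\ref{coro:sets} applies.
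\end{proof}

\section{Analytic preliminaries}\label{section:prelim}

The main goal of this section is the following lemma. For $K=2$ it is a form of Schottky's theorem. For $K\ge3$ the positivity assumption is essential, as the constant functions $1,M,-M$ show.

\begin{lemma}\label{lemma:schottky}
For every $K$ there is a constant $B=B(K)$ with the following property. If $f_1,\ldots,f_K$ are holomorphic and zero-free on $\D$, with $f_1+\cdots+f_K=1$ and $f_i(0)>0$ for all $i$, then
\begin{align*}
\log|f_i(z)|\le\left(\frac{4B}{1-|z|}\right)^{2B}\qquad\text{for all }z\in\D,\ i\in[K].
\end{align*}
\end{lemma}

We write $\|h\|_r=\max_{|z|\le r}|h(z)|$, and $\osc_r(g)$ for the difference between the maximum and the minimum of $\re g$ on $|z|\le r$. Functions are assumed holomorphic near the closed discs on which they are measured. We use Harnack's inequality in the following form. If $u\ge0$ is harmonic on a disc $|z|<r\le1$, then
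\begin{align}\label{eq:harnack}
\frac{\delta}{2}\,u(0)\le u(z)\le\frac{2}{\delta}\,u(0)\qquad\text{for }|z|\le r-\delta.
\end{align}
If moreover $u=\re g$, then differentiating the Poisson representation gives $|g'(z)|\le2u(0)/\delta^2$ for the same $z$.

We start with a standard minimum modulus estimate, and include its proof.

\begin{lemma}\label{lemma:minmod}
There is an absolute constant $c_0\ge10$ such that the following holds with $Q=c_0\delta^{-5}$. Let $r,\delta,L>0$ with $r+\delta\le1$. Suppose $\|h\|_{r+\delta}\le e^L$ and $\|h\|_r\ge e^{-L}$. Then $\min_{|z|=t}|h(z)|\ge e^{-QL}$ for all $t$ in a subset of $[r,r+\delta/3]$ that occupies at least two thirds of this interval.
\end{lemma}

\begin{proof}
Put $r'=r+\delta$ and $H=e^{-L}h$. Then $\|H\|_{r'}\le1$, and $|H(z_0)|\ge e^{-2L}$ for some $|z_0|\le r$. Let $\zeta_1,\ldots,\zeta_n$ be the zeros of $H$ in $|z|\le r'-\delta/3$, with multiplicity. The Blaschke factors $\beta_j(z)=r'(z-\zeta_j)/(r'^2-\bar\zeta_jz)$ satisfy
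\begin{align*}
1-|\beta_j(z_0)|^2=\frac{(r'^2-|z_0|^2)(r'^2-|\zeta_j|^2)}{|r'^2-\bar\zeta_jz_0|^2}\ge\frac{\delta^2}{12}.
\end{align*}
The maximum principle gives $|H(z_0)|\le\prod_j|\beta_j(z_0)|\le e^{-n\delta^2/24}$. Hence $n\le48L/\delta^2$.

Write $H=PH_1$ with $P(z)=\prod_j(z-\zeta_j)$. Since $|P|\ge(\delta/3)^n$ on $|z|=r'$, the function $u=n\log(3/\delta)-\log|H_1|$ is non-negative and harmonic on $|z|<r'-\delta/3$. Since $|P(z_0)|\le2^n$, we have $u(z_0)\le2L+n\log(6/\delta)$. Two applications of (\ref{eq:harnack}) give
\begin{align*}
-\log|H_1(z)|\le u(z)\le36\delta^{-2}\left(2L+n\log(6/\delta)\right)\qquad\text{for }|z|\le r+\delta/3.
\end{align*}
On $|z|=t$ we have $-\log|P(z)|\le-\sum_j\log\big|t-|\zeta_j|\big|$. The right side is non-negative, and its average over $t\in[r,r+\delta/3]$ is at most $n(1+\log(6/\delta))$. On at least two thirds of the interval it is at most three times this bound. The two estimates add up to $O(L\delta^{-5})$, and $|h|\ge|H|$.
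\end{proof}

The next lemma says that exponentials whose exponents differ substantially cannot cancel each other, even after multiplication by coefficients of moderate size.

\begin{lemma}\label{lemma:nocancel}
Let $k\ge1$ and $r,\delta>0$, with $r+2k\delta\le r'\le1$. Let $Q=c_0\delta^{-5}$ and $L\ge\max(1,\log(1/\delta))$. Let $\Phi=\sum_{i=1}^kh_ie^{g_i}$, where
\begin{align*}
\|h_i\|_{r'}\le e^L,\qquad\|h_i\|_r\ge e^{-L},\qquad\|g_i'\|_{r'}\le e^L,\qquad\osc_r(g_i-g_j)\ge Q^{3k}L\quad(i\ne j).
\end{align*}
Then $\|e^{g_i}\|_r\le\exp(Q^{3k}L)\,\|\Phi\|_{r'}$ for every $i$.
\end{lemma}

\begin{proof}
We use induction on $k$. For $k=1$, Lemma~\ref{lemma:minmod} gives a circle of radius $t\in[r,r']$ on which $|e^{g_1}|\le e^{QL}|\Phi|$, and the maximum principle concludes.

Let $k\ge2$. By symmetry it suffices to bound $e^{g_i}$ for $i<k$. We remove the last term by setting
\begin{align*}
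\Psi=h_k\Phi'-(h_k'+h_kg_k')\Phi=\sum_{i<k}\tilde h_ie^{g_i},\qquad
\tilde h_i=h_kh_i'-h_k'h_i+h_kh_i(g_i-g_k)'.
\end{align*}
Cauchy's estimate and $1/\delta\le e^L$ give
\begin{align}\label{eq:psi}
\|\Psi\|_{r'-\delta}\le3e^{2L}\|\Phi\|_{r'},\qquad\|\tilde h_i\|_{r'-\delta}\le4e^{3L}.
\end{align}

We claim that $\|\tilde h_i\|_{r+\delta}\ge e^{-2QL}$. By Lemma~\ref{lemma:minmod}, there is one radius $t\in[r,r+\delta]$ such that both $|h_i|$ and $|h_k|$ lie in $[e^{-QL},e^L]$ on $|z|=t$. The quotient $\tilde h_i/(h_ih_k)$ is the logarithmic derivative of $h_ie^{g_i}/(h_ke^{g_k})$. If the claim fails, this quotient has modulus at most $1$ on the circle. Then $\log|h_i/h_k|+\re(g_i-g_k)$ varies by at most $\pi$ there. By the maximum principle for harmonic functions,
\begin{align*}
\osc_r(g_i-g_k)\le2(Q+1)L+\pi<Q^{3k}L.
\end{align*}
This contradicts the assumption and proves the claim.

Thus $\Psi$ satisfies the hypotheses of the lemma with $k-1$ terms, radii $r+\delta$ and $r'-\delta$, and $Q^2L$ in place of $L$. The induction hypothesis and (\ref{eq:psi}) give, for $i<k$,
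\begin{align*}
\|e^{g_i}\|_r\le3e^{2L}\exp(Q^{3k-1}L)\,\|\Phi\|_{r'}\le\exp(Q^{3k}L)\,\|\Phi\|_{r'}.
\end{align*}
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:schottky}]
Write $f_i=e^{g_i}$ with $g_i(0)$ real, and let $T(r)=\max(1,\max_i\log\|f_i\|_r)$. We first show that for some $B=B(K)\ge1$,
\begin{align}\label{eq:growth}
T(r)\le\left(\frac{B}{r'-r}\right)^B\sqrt{T(r')}\qquad\text{for all }0<r<r'<1.
\end{align}
Put $T=T(r')$, $\delta=(r'-r)/(3K^3)$ and $Q=c_0\delta^{-5}$.

The functions $u_i=T-\re g_i$ are non-negative and harmonic on $|z|<r'$. If $u_i(0)\ge2T/\delta$, then $\|f_i\|_{r'-\delta}\le1$ by (\ref{eq:harnack}). Let $I$ be the set of the remaining indices. If $I$ is empty, then $T(r)=1$ and there is nothing to prove. Otherwise put $\Phi=\sum_{i\in I}f_i=1-\sum_{i\notin I}f_i$. We have
\begin{align*}
\|\Phi\|_{r'-\delta}\le K,\qquad\|g_i'\|_{r'-\delta}\le4T/\delta^3\quad(i\in I).
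\end{align*}

We now group the indices in $I$ whose exponents are close. For $0\le s\le K^2$ define
\begin{align*}
r_s=r'-\delta-2Ks\delta,\qquad L_s=Q^{(3K+1)s}\log(4KT/\delta^3).
\end{align*}
Note that $r_s\ge r$. Write $i\sim_sj$ if $\osc_{r_s}(g_i-g_j)\le L_s$. These symmetric relations increase with $s$, and there are fewer than $K^2$ pairs of indices. So we can fix $s<K^2$ for which $\sim_s$ and $\sim_{s+1}$ coincide.

Choose $i\in I$ with the largest $f_i(0)$. Call it a leader, and let its group consist of all $j\in I$ with $j\sim_si$. Remove this group and repeat until $I$ is exhausted. Distinct leaders $i,i'$ are unrelated under $\sim_s$, and hence under $\sim_{s+1}$. Therefore
\begin{align*}
\osc_{r_{s+1}}(g_i-g_{i'})>L_{s+1}\ge Q^{3K}\cdot2L_s.
\end{align*}
If $j$ is in the group of $i$, then $f_j(0)\le f_i(0)$, and so $\|f_j/f_i\|_{r_s}\le e^{L_s}$. Let $h_i$ be the sum of $f_j/f_i$ over the group of $i$. Then
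\begin{align*}
\|h_i\|_{r_s}\le Ke^{L_s}\le e^{2L_s},\qquad h_i(0)\ge1.
\end{align*}
The last inequality is where positivity matters: it prevents cancellation within a group.

Since $\Phi=\sum h_ie^{g_i}$, with the sum over the leaders, Lemma~\ref{lemma:nocancel} applies with radii $r_{s+1},r_s$ and $L=2L_s$. For every $j\in I$ it gives
\begin{align*}
\|f_j\|_{r_{s+1}}\le Ke^{L_s}\exp(2Q^{3K}L_s)\le e^{L_{s+1}}.
\end{align*}
Hence $T(r)\le L_{K^2}\le Q^{4K^3}\log(4KT/\delta^3)$. Using $\log x\le2\sqrt x$ and the definitions of $\delta$ and $Q$, we obtain (\ref{eq:growth}).

To finish, fix $0<r<r^*<1$ and let $t_n=r^*-2^{-n}(r^*-r)$. By (\ref{eq:growth}),
\begin{align*}
\log T(t_n)\le B\log\frac{2^{n+1}B}{r^*-r}+\frac12\log T(t_{n+1}).
\end{align*}
The numbers $T(t_n)$ are bounded by $T(r^*)<\infty$, so iteration gives
\begin{align*}
\log T(r)\le B\sum_{n\ge0}2^{-n}\log\frac{2^{n+1}B}{r^*-r}=2B\log\frac{4B}{r^*-r}.
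\end{align*}
Letting $r^*\to1$ completes the proof.
\end{proof}

We need two more facts, both classical. The first is a form of the Schwarz lemma.

\begin{lemma}\label{lemma:green}
For every $\theta>\theta(\Omega)$ there is a compact set $X\subset\Omega$ with the following property. If $H$ is holomorphic on $\Omega$ and $H(z)=O(z^R)$ at $0$, then $|H(1)|\le\theta^R\max_X|H|$.
\end{lemma}

\begin{proof}
Choose $\Omega_0$ in (\ref{eq:theta}) with $e^{-g_{\Omega_0}(1)}\le\theta$, and let $X=\overline{\Omega_0}$. The function $\log|H|+Rg_{\Omega_0}$ is subharmonic on $\Omega_0\setminus\{0\}$ and bounded above near $0$. By the maximum principle it is at most $\log\max_X|H|$. Evaluate it at $1$.
\end{proof}

The second is the argument of~\cite{NS94}; see~\cite{FHKL16} for related bounds on bounded functions. Let $e_j$ denote the $j$-th unit vector.

\begin{lemma}\label{lemma:markov}
Let $q$ be a multilinear polynomial of degree at most $k$ with complex coefficients. If $|q|\le M$ on $\{0,1\}^N$, then $\sum_{j=1}^N|q(e_j)-q(0)|\le8k^2M$.
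\end{lemma}

\begin{proof}
Suppose first that $q$ is real. Let $W$ be the set of $j$ with $q(e_j)>q(0)$, and put $y(t)=q(t\sum_{j\in W}e_j)$. For $t\in[0,1]$, multilinearity makes $y(t)$ an average of values of $q$ on $\{0,1\}^N$, so $|y(t)|\le M$. Markov's inequality for polynomials of degree at most $k$ on $[0,1]$ gives
\begin{align*}
\sum_{j\in W}\left(q(e_j)-q(0)\right)=y'(0)\le2k^2M.
\end{align*}
In general, apply this bound to $\pm\re q$ and $\pm\operatorname{Im}q$, and add.
\end{proof}

\section{Proof of Theorem~\ref{theorem:main}}\label{section:proof}

All three claims are trivial when $v$ is pinned, so we assume that $v$ is free. We first bound the interpolated marginals, and then treat the two interpolation types in turn.

We will twice use the following fact. Every domain $U$ that omits two points of $\C$ has a holomorphic covering map $\pi:\D\to U$, and $\pi(0)$ can be prescribed. Since $\pi$ is open and surjective, each compact subset of $U$ lies in $\pi(\{|\zeta|\le r\})$ for some $r<1$.

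\begin{lemma}\label{lemma:bounded}
Suppose the interpolation of $G$ is zero-free on $\Omega$. For every admissible $\tau$, free node $v$ and color $i$, the function $F_{\tau,v,i}$ extends holomorphically to $\Omega$. On every compact set $X\subset\Omega$ it satisfies $|F_{\tau,v,i}|\le M(\Omega,K,X)$.
\end{lemma}

\begin{proof}
The function is meromorphic on $\Omega$ and holomorphic on $\Omega^*=\Omega\setminus\{0,1\}$. For $t\in\Omega\cap(0,1)$ all weights are non-negative, so $F_{\tau,v,i}(t)\in[0,1]$. Such points accumulate at both $0$ and $1$, so neither is a pole.

Fix $t_0\in\Omega\cap(0,1)$ and a covering map $\pi:\D\to\Omega^*$ with $\pi(0)=t_0$. Both choices depend only on $\Omega$. If $\tau^{v,i}$ is not admissible, then $F_{\tau,v,i}\equiv0$. For the remaining colors, the functions $F_{\tau,v,i}\circ\pi$ are zero-free on $\D$ and positive at $0$. They add up to $1$ by (\ref{eq:sum-one}), and there are at most $K$ of them. Lemma~\ref{lemma:schottky} gives the required bound on compact subsets of $\Omega^*$. The maximum principle on small discs around $0$ and $1$ extends it to compact subsets of $\Omega$.
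\end{proof}

From now on, $X$ is the compact set given by Lemma~\ref{lemma:green}. Fix a bounded domain $\Omega_1$ with $X\cup\{0,1\}\subset\Omega_1$ and $\overline{\Omega_1}\subset\Omega$, and let $M=M(\Omega,K,\overline{\Omega_1})$. Near $0$ we write
\begin{align*}
F_{\tau,v,i}(z)=\sum_{k\ge0}c_k(\tau)z^k,
\end{align*}
suppressing $v$ and $i$. The local dependence of such coefficients underlies~\cite{PR17,Gam23,Reg23,SY24}. We give short proofs of the forms that we need.

\subsubsection*{Type I interpolation}

It suffices to consider the occupied color $i=2$. Put $y_u=\lambda_uz$ if $u$ is free and has no neighbor pinned as occupied, and $y_u=0$ otherwise. Then $y_u$ depends only on the restriction of $\tau$ to $B(u,1)$, and
\begin{align}\label{eq:hardcore}
F_{\tau,v,2}(z)=\frac{\sum_{I\ni v}\prod_{u\in I}y_u}{\sum_I\prod_{u\in I}y_u},
\end{align}
where $I$ ranges over the independent sets of $G$.

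Expand the right side as a power series in independent variables $y_u$, and consider a monomial with support $U$. Its coefficient does not change if we set $y_u=0$ for all $u\notin U$. After this substitution the ratio is zero if $v\notin U$. If $v\in U$, the factors from the components of the induced graph $G[U]$ that do not contain $v$ cancel. So the coefficient vanishes unless $G[U]$ is connected and contains $v$.

A monomial of degree $k$ therefore involves only nodes of $B(v,k-1)$, and $c_k(\tau)$ depends only on the restriction of $\tau$ to $B(v,k)$. If $\tau$ and $\tau'$ agree on $B(v,R-1)$, it follows that $F_{\tau,v,2}-F_{\tau',v,2}=O(z^R)$. Lemmas~\ref{lemma:green} and~\ref{lemma:bounded} give
\begin{align*}
\|\mu^\tau_v-\mu^{\tau'}_v\|_{\TV}=|F_{\tau,v,2}(1)-F_{\tau',v,2}(1)|\le2M\theta^R.
\end{align*}
This proves (a) for Type I.

\subsubsection*{Type II interpolation}

Here (a) is the case $N=1$ of (b), so we prove (b). We need to know both where the nodes that affect a coefficient lie and how many of them act together.

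\begin{lemma}\label{lemma:local}
For each $k$ there are functions $c_{k,U}$ such that, for all admissible $\tau$ in which $v$ is free,
\begin{align*}
c_k(\tau)=\sum_Uc_{k,U}(\tau|_U).
\end{align*}
The sum is over the sets $U\ni v$ with $|U|\le k+1$ that induce a connected subgraph.
\end{lemma}

\begin{proof}
Let $\E_\tau$ denote expectation over a random coloring $\phi$ with independent coordinates, in which a free node $u$ has law proportional to $a^u$ and a pinned node has color $\tau(u)$. For an edge $e=(u,u')$ put $Y_e(z)=A^e_{\phi(u),\phi(u')}(z)-1$, so that $Y_e(z)=O(z)$. Introduce a variable $t_e$ for each edge, and consider
\begin{align*}
\frac{\E_\tau\left[\mathbf 1(\phi(v)=i)\prod_e(1+t_eY_e(z))\right]}{\E_\tau\left[\prod_e(1+t_eY_e(z))\right]}.
\end{align*}
When all $t_e=1$, this equals $F_{\tau,v,i}(z)$. The denominator is $1+O(z)$, and every $t_e$ is accompanied by a factor $z$. So the ratio is a power series in $z$ whose $k$-th coefficient is a polynomial of degree at most $k$ in the $t_e$.

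Consider a monomial of this polynomial with support $E'\subset E$, so that $|E'|\le k$. Its coefficient does not change if we set $t_e=0$ for $e\notin E'$. Both expectations then factor over the components of $(V,E')$, and all factors cancel except those of the component $U$ containing $v$. Hence the coefficient depends only on $\tau|_U$. The set $U$ is connected and has at most $k+1$ nodes. Setting all $t_e=1$ and grouping the monomials by $U$ proves the lemma.
\end{proof}

Let $\tau_0,\ldots,\tau_N$ be as in (b), and put $D_j=D(\tau_0,\tau_j)$. For $x\in\{0,1\}^N$, let $\tau_{(x)}$ agree with $\tau_j$ on $D_j$ whenever $x_j=1$, and with $\tau_0$ elsewhere. This is well defined because the $D_j$ are disjoint. The pinning $\tau_{(x)}$ need not be feasible. It is admissible, however, since each of its colors comes from a feasible pinning and so has positive node weight. Fix a color $i$ and write $F_x=F_{\tau_{(x)},v,i}$.

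Each set $U$ in Lemma~\ref{lemma:local} lies in $B(v,k)$. Therefore
\begin{align}\label{eq:vanish}
F_{e_j}(z)-F_0(z)=O(z^R)\qquad\text{for every }j.
\end{align}
Also, since $v$ lies in no $D_j$, the set $U$ meets at most $k$ of the sets $D_j$. Thus $c_{k,U}(\tau_{(x)}|_U)$ is a function of at most $k$ coordinates of $x$. It follows that $c_k(\tau_{(x)})$ is a multilinear polynomial of degree at most $k$ in $x$.

Take a covering map $\pi:\D\to\Omega_1$ with $\pi(0)=0$, and choose $r<1$ with $X\subset\pi(\{|\zeta|\le r\})$. Expand
\begin{align*}
F_x(\pi(\zeta))=\sum_{k\ge0}q_k(x)\zeta^k,\qquad\zeta\in\D.
\end{align*}
Since $\pi(0)=0$, the coefficient $q_k(x)$ is a linear combination of $c_0(\tau_{(x)}),\ldots,c_k(\tau_{(x)})$ with coefficients that do not depend on $x$. So $q_k$ is multilinear of degree at most $k$. By Lemma~\ref{lemma:bounded} and Cauchy's estimate, $|q_k|\le M$ on $\{0,1\}^N$. Lemma~\ref{lemma:markov} now gives, for all $z\in X$,
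\begin{align}\label{eq:summed}
\sum_{j=1}^N|F_{e_j}(z)-F_0(z)|\le8M\sum_{k\ge1}k^2r^k=:M_1.
\end{align}
The constant $M_1$ depends only on $\Omega$, $K$ and $\theta$.

Let $\epsilon_j\in\{-1,1\}$ be the sign of the real number $F_{e_j}(1)-F_0(1)$, chosen arbitrarily if this number is zero. Put $H=\sum_j\epsilon_j(F_{e_j}-F_0)$. By (\ref{eq:vanish}), (\ref{eq:summed}) and Lemma~\ref{lemma:green},
\begin{align*}
\sum_{j=1}^N\left|\mu^{\tau_j}_v(i)-\mu^{\tau_0}_v(i)\right|=H(1)\le M_1\theta^R.
\end{align*}
Summing over $i$ proves (b) with the constant $KM_1/2$.

\subsubsection*{The lower bound on marginals}

It remains to prove (c). For this part $\theta$ plays no role, so we fix one value of it depending only on $\Omega$. Suppose $\mu^\tau_v(i)>0$. Then $\tau^{v,i}$ is feasible, so $F_{\tau,v,i}$ has no zeros in $\Omega\setminus\{0\}$.

For Type II, let $f=F_{\tau,v,i}$, so that $f(0)=a^v_i/\sum_ja^v_j\ge b$. For Type I and $i=1$, take the same $f$, so that $f(0)=1$. For Type I and $i=2$, let $f(z)=F_{\tau,v,2}(z)/z$, so that $f(0)=\lambda_v\ge b$ by (\ref{eq:hardcore}).

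In every case $f$ is holomorphic and zero-free on $\Omega$, with $f(0)\ge b$ and $f(1)=\mu^\tau_v(i)$. By Lemma~\ref{lemma:bounded} and the maximum principle, $|f|\le M_2$ on $\Omega_1$ for some $M_2=M_2(\Omega,K)$. The function $\log(M_2/|f|)$ is thus non-negative and harmonic on $\Omega_1$. Harnack's inequality on this domain gives a constant $\kappa=\kappa(\Omega_1)$ with
\begin{align*}
\log\frac{M_2}{f(1)}\le\kappa\log\frac{M_2}{f(0)}\le\kappa\log\frac{M_2}{b}.
\end{align*}
So (c) holds with $p=M_2(b/M_2)^\kappa$. This completes the proof of Theorem~\ref{theorem:main}.\qed

\end{document}
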